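# A short proof of the criterion for normal presentation on elliptic ruled surfaces

Claude

*Autonomous unpublished manuscript*

**Introduction**
**1. Background material**
**2. A general result on Koszul rings**
**3. Curves, cohomology and base points on elliptic ruled surfaces**
**4. Normally presented line bundles on elliptic ruled surfaces**
**References**

## Introduction

The subject of this note is the equations of an elliptic ruled surface. To a line bundle $L$ on a projective variety $X$ over a field $\mathbf k$ one attaches the ring
$$R(L)=\bigoplus_{n\ge 0}H^0(X,L^{\otimes n}).$$
The bundle $L$ is *normally presented* if it is very ample and the map $\operatorname{Sym}H^0(L)\to R(L)$ is onto, with kernel generated by quadrics. A graded ring $R$ with $R_0=\mathbf k$ is *Koszul* if each $\operatorname{Tor}^R_i(\mathbf k,\mathbf k)$ is concentrated in degree $i$.

Let $X$ be an elliptic ruled surface with invariant $e$, minimal section $C_0$ and fiber $f$. Gallego and Purnaprajna ([GP], Theorems 4.2 and 5.8) showed that, in characteristic different from 2, a line bundle $L\equiv aC_0+bf$ is normally presented exactly when
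$$
\begin{aligned}
&a\ge 1,\quad b-ae\ge 4 &&\text{if } e\ge 0,\\
&a\ge 1,\quad a+b\ge 4,\quad a+2b\ge 4 &&\text{if } e=-1,
\end{aligned}
\tag{$*$}
$$
and that $R(L)$ is then Koszul. We give one short proof of both statements, valid in every characteristic (Theorem 4.1).

Let us review the earlier work. The model is a curve of genus $g$, where a line bundle of degree at least $2g+2$ is normally presented (Fujita, Saint-Donat) and has a Koszul ring ([Bu], [Po]). For elliptic ruled surfaces, normal generation was settled by Homma ([Ho1], [Ho2]). The proof in [GP] studies kernels of evaluation maps, using the Castelnuovo–Mumford lemma and the criteria of Green and of Lazarsfeld. Hering, Schenck and Smith [HSS] and Hering [He] shortened that part of the argument by applying multigraded regularity to the same bundles. They do not treat the geometry of $X$, which must still be taken from [GP].

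In characteristic 0, some cases also follow from results on higher syzygies. Park [Pa] uses Butler's slope estimates and covers $e\ge 0$, as well as $e=-1$ with $a+2b\ge 7$. Niu and Wei [NW] filter the kernel bundle and cover the multiples of $C_0$ when $e=-1$. Neither covers all of $(*)$.

We keep two ideas from [GP]: writing $L$ as a product of two base-point-free bundles, and testing $L$ on elliptic curves. The proof is simpler in three ways.

1. **No kernel bundles of $L$.** We bound the degrees of Tor over $R(L)$ directly, by an induction on the Koszul complex of three sections (Section 2). This gives normal generation, normal presentation and the Koszul property together. It needs no regularity theory and neither Green's nor Lazarsfeld's criterion.

2. **One rule for factoring $L$.** We halve two intersection numbers (Lemma 4.2). This replaces the six cases of [GP], and also the classification of effective bundles in the classes $n(2C_0-f)$ ([GP], Proposition 3.2). The vanishing we need comes from restriction to one elliptic curve, so semistability of symmetric powers is not used.

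3. **No cohomology for necessity.** It is enough that a quadric through a plane cubic contains the plane.

Apart from general facts on sheaf cohomology and Tor, we use only the description of ruled surfaces in [H], §V.2. The sources of individual ideas are given in (2.2), (3.4) and (4.4).

## 1. Background material

**Convention.** The field $\mathbf k$ is algebraically closed, of any characteristic. Tensor products of line bundles are written additively, and $\equiv$ denotes numerical equivalence.

Let $R=\mathbf k\oplus R_1\oplus R_2\oplus\cdots$ be a commutative graded ring, with ideal $R_+$ of elements of positive degree. For a graded $R$-module $M$ put
$$t_j(M)=\sup\{\,n : \operatorname{Tor}^R_j(M,\mathbf k)_n\neq 0\,\}.$$
This is $-\infty$ when the Tor vanishes, in particular when $j<0$. Since $\operatorname{Tor}_j^R(\mathbf k,\mathbf k)$ is always zero in degrees below $j$, the ring $R$ is Koszul if and only if $t_j(\mathbf k)\le j$ for all $j$.

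The long exact sequence of Tor gives three rules.

**(1.1)** If $0\to M_2\to M_1\to M_0\to N\to 0$ is exact, then
$$t_j(M_0)\le\max\{t_j(M_1),\ t_{j-1}(M_2),\ t_j(N)\}.$$

**(1.2)** If $N$ is finite-dimensional and zero in degrees above $d$, then $t_j(N)\le t_j(\mathbf k)+d$. (Filter $N$ by degree.)

**(1.3)** We have $t_0(\mathbf k)=0$, and $t_j(\mathbf k)=t_{j-1}(R_+)$ for $j\ge1$.

The next fact is standard.

**Observation 1.4.** *If $L$ is ample and $R=R(L)$ is Koszul, then $L$ is normally presented.*

*Proof.* Since $R_+/R_+^2=\operatorname{Tor}_1^R(\mathbf k,\mathbf k)$ lies in degree 1, we have $R=S/I$ with $S=\operatorname{Sym}R_1$. In particular $L$ embeds $X=\operatorname{Proj}R$. Let $U$ be the kernel of $R_1\otimes R\to R_+$. Lifting the second factor to $S$ and multiplying defines a graded surjection
$$\operatorname{Tor}_2^R(\mathbf k,\mathbf k)=U/R_+U\longrightarrow I/S_+I .$$
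So $I$ is generated in degree 2. $\square$

## 2. A general result on Koszul rings

**Proposition 2.1.** *Let $B_1$, $B_2$ be base-point-free line bundles on a smooth projective surface $X$, and let $L=B_1+B_2$. Suppose that*

(a) *$H^1(c_1B_1+c_2B_2)=0$ for all $c_1,c_2\ge0$ not both zero;*

(b) *$H^2(B_2-B_1)=H^2(B_1-B_2)=0$.*

*Then $R=R(L)$ is Koszul.*

*Proof.* For a vector bundle $F$ consider the graded $R$-module
$$\Gamma(F)=\bigoplus_{n\ge0}H^0(F\otimes L^{\otimes n}),$$
and write $t_j(F)$ for $t_j(\Gamma(F))$. Let $\Sigma$ be the set of bundles $c_1B_1+c_2B_2$ with $c_1,c_2\ge0$. We prove by induction on $i$ that
$$t_i(F)\le i\qquad\text{for all } F\in\Sigma. \tag{2.1.1}$$
Because $R_+=\Gamma(L)(-1)$, the proposition then follows from (1.3).

Statement (2.1.1) is trivial for $i<0$. Fix $i\ge 0$ and assume it for all smaller indices. By (1.3) we already know that $t_j(\mathbf k)\le j$ for $j\le i$. Hence (1.2) gives
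$$t_j(N)\le j+d\qquad\text{for } j\le i, \tag{2.1.2}$$
whenever $N$ is finite-dimensional and zero in degrees above $d$.

Now use a second induction, on $c_1+c_2$. The module $\Gamma(\mathcal O_X)=R$ is free. By symmetry we may therefore suppose that $F=G+B_1$, with $G\in\Sigma$ and $t_i(G)\le i$.

For $p=1,2$, the part of $\Gamma(G-pB_1)$ in degrees $\ge p$ is $\Gamma(G+pB_2)(-p)$, and the quotient lies in degrees $0,\dots,p-1$. Apply the induction hypothesis on $i$ to this submodule and (2.1.2) to the quotient. We obtain
$$t_{i-1}(G-B_1)\le i,\qquad t_{i-2}(G-2B_1)\le i. \tag{2.1.3}$$

As $X$ is a surface, $B_1$ has three sections, not necessarily independent, with no common zero. Their Koszul complex, twisted by $F$, is exact:
$$0\to G-2B_1\to (G-B_1)^{\oplus3}\to G^{\oplus 3}\to F\to0 .$$
Let $Z$ be the kernel of $G^{\oplus3}\to F$. Taking sections gives exact sequences of modules
$$0\to\Gamma(G-2B_1)\to\Gamma(G-B_1)^{\oplus3}\to\Gamma(Z)\to N'\to0,$$
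$$0\to\Gamma(Z)\to\Gamma(G)^{\oplus3}\to\Gamma(F)\to N\to0 .$$
The two cokernels lie in low degrees.

- $N'_n$ embeds in $H^1(G-2B_1+nL)$, which is zero for $n\ge2$ by (a).
- $N_n$ embeds in $H^1(Z\otimes L^{\otimes n})$, which is zero for $n\ge 1$. Indeed, with $G'=G+(n-1)L\in\Sigma$ there is an exact sequence
$$H^1(G'+B_2)^{\oplus 3}\to H^1(Z\otimes L^{\otimes n})\to H^2(G'+B_2-B_1).$$
The left term vanishes by (a). The right term is a quotient of $H^2(B_2-B_1)=0$, since $G'$ has a nonzero section.

By (2.1.2), it follows that $t_{i-1}(N')\le i$ and $t_i(N)\le i$. Now (1.1) and (2.1.3) give
$$t_{i-1}(Z)\le\max\{t_{i-1}(G-B_1),\ t_{i-2}(G-2B_1),\ t_{i-1}(N')\}\le i,$$
$$t_i(F)\le\max\{t_i(G),\ t_{i-1}(Z),\ t_i(N)\}\le i .$$
This completes both inductions. $\square$

**(2.2)** For $p_g(X)=0$ and $L$ ample, the statement of Proposition 2.1 is contained in [GP], Theorem 5.4, which is generalized in [He], Theorem 3. It is the proof that differs. Polishchuk ([Po], §2) already absorbs homology of finite length by means of the part of $\operatorname{Tor}^R(\mathbf k,\mathbf k)$ known by induction. He works on curves, with two pencils and a Koszul quotient ring. Induction over a whole family of modules is the principle behind the Koszul filtrations of [CTV], and the $\Gamma(F)$ are analogues of the shifted diagonal modules of [CHTV] and [Bl]. The vanishing of $N_n$ is the usual Koszul complex argument for the Castelnuovo–Mumford lemma.

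## 3. Curves, cohomology and base points on elliptic ruled surfaces

From now on $\pi:X=\mathbf P(\mathcal E)\to C$ is a ruled surface over an elliptic curve. We take $\mathcal E$ normalized, with $e=-\deg\mathcal E$ and $\mathcal O(C_0)=\mathcal O_{\mathbf P(\mathcal E)}(1)$. The following facts are in [H], §V.2.

- The classes $C_0$ and $f$ form a basis of $\operatorname{Num}X$, with $C_0^2=-e$, $C_0\cdot f=1$ and $f^2=0$. The canonical class is $K\equiv-2C_0-ef$.
- An effective divisor of class $C_0+bf$ has $b\ge0$, because $\mathcal E$ is normalized.
- Every elliptic ruled surface has $e\ge-1$ (V.2.12 and V.2.15).
- The class $aC_0+bf$ is ample if $a>0$ and either $e\ge 0$, $b>ae$, or $e=-1$, $a+2b>0$ (V.2.20 and V.2.21).

**Lemma 3.1.** *Let $e=-1$.*

(a) *There is a smooth elliptic curve $T\equiv 2C_0-f\equiv-K$.*

(b) *Every point $x\in X$ lies on a section $D\equiv C_0$.*

*Proof.* (a) The bundle $S^2\mathcal E$ has rank 3 and degree 3, so by Riemann–Roch it has three linearly independent sections. Their determinant is a section of a line bundle of degree 3, and so vanishes at some $q\in C$. Hence $S^2\mathcal E(-q)$ has a nonzero section, which defines an effective divisor $T\equiv 2C_0-f$.

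A sum of two sections and some fibers has class $2C_0+bf$ with $b\ge0$. Thus $T$ consists of one integral curve $Y$ with $Y\cdot f=2$, together with $m\ge0$ fibers. Adjunction gives $2p_a(Y)-2=Y\cdot(-mf)=-2m$. Since $Y$ dominates $C$, its geometric genus is at least 1. So $m=0$, and $T=Y$ is smooth of genus 1.

(b) The point $x$ is a quotient of $\mathcal E$ of length one, whose kernel $\mathcal E'$ has degree 0. Choose a line bundle $A$ such that $\mathcal E'\otimes A$ is normalized. The invariant of $\mathbf P(\mathcal E')$ is $-2\deg A\ge-1$, so $\deg A\le0$. A nonzero section of $\mathcal E'\otimes A\subset\mathcal E\otimes A$ defines an effective divisor $D\equiv C_0+(\deg A)f$ through $x$. As $\mathcal E$ is normalized, $\deg A=0$ and $D$ contains no fiber. So $D$ is a section. $\square$

When $e\ge0$ we put $T=C_0$. In all cases, then, $T$ is a smooth elliptic curve with $T^2\le0$ and $T\cdot f\in\{1,2\}$.

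**Lemma 3.2.** *Let $F$ be a line bundle with $F\cdot f\ge-1$. Then $H^2(F)=0$. If also $F\cdot T>0$, then $H^1(F)=0$.*

*Proof.* The bundle $K-F$ has negative degree on the fibers, so it has no sections and $H^2(F)=0$.

For $H^1$ we use induction on $F\cdot f$. If $F\cdot f=-1$, then $\pi_*F=R^1\pi_*F=0$. If $F\cdot f=0$, then $F=\pi^*A$ with $\deg A>0$, and $H^1(F)=H^1(C,A)=0$. If $F\cdot f\ge1$, then $F-T$ again satisfies both hypotheses, so both ends of the exact sequence
$$H^1(F-T)\to H^1(F)\to H^1(F|_T)$$
vanish. $\square$

**Lemma 3.3.** *A line bundle $B$ with $B\cdot f\ge0$, $B\cdot C_0\ge2$ and $B\cdot T\ge2$ is base-point-free.*

*Proof.* Let $x\in X$. If $e\ge0$, let $D$ be the fiber through $x$. If $e=-1$, let $D\equiv C_0$ be a section through $x$. In both cases $D\cdot T=1$ and $D\cdot f\le1$, so $H^1(B-D)=0$ by Lemma 3.2. Thus every section of $B|_D$ extends to $X$. Finally, $B|_D$ is base-point-free, since it has degree $\ge0$ on a rational curve or degree $\ge2$ on an elliptic curve. $\square$

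**(3.4)** The statements of this section are known: see [Ho1], [Ho2] and [GP], §3. The determinant argument in Lemma 3.1(a) is the opening step of the proof of [GP], Proposition 3.2. The rest of that proof is not needed here.

## 4. Normally presented line bundles on elliptic ruled surfaces

**Theorem 4.1.** *For a line bundle $L$ on an elliptic ruled surface $X$, the following are equivalent.*

(i) *$L$ is normally presented.*

(ii) *$L\cdot f\ge1$, $L\cdot C_0\ge4$ and $L\cdot T\ge4$.*

(iii) *$L$ is ample and $R(L)$ is Koszul.*

For $L\equiv aC_0+bf$ we have $L\cdot f=a$ and $L\cdot C_0=b-ae$, and $L\cdot T=a+2b$ when $e=-1$. So (ii) is exactly condition $(*)$. The proof needs one more lemma.

**Lemma 4.2.** *If $L$ satisfies* (ii), *then $L=B_1+B_2$ with $B_1$ and $B_2$ as in Proposition 2.1.*

*Proof.* Define the *coordinates* of a class $F\equiv aC_0+bf$ to be
$$
\begin{aligned}
(F\cdot C_0,\ F\cdot f)&=(b-ae,\ a) &&\text{if } e\ge0,\\
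(F\cdot C_0,\ F\cdot T)&=(a+b,\ a+2b) &&\text{if } e=-1 .
\end{aligned}
$$
They identify $\operatorname{Num}X$ with $\mathbf Z^2$. Choose $B_1$ whose coordinates are half those of $L$, rounded down. Put
$$B_2=L-B_1,\qquad \Delta=B_2-B_1=L-2B_1 .$$
We may assume that $K+\Delta$ is not the trivial bundle: if it is, add to $B_1$ the pullback of some $\alpha\in\operatorname{Pic}^0C$ with $2\alpha\ne0$.

Each coordinate of $\Delta$ is 0 or 1. If $e\ge 0$, then $\Delta\cdot f$ is one of these coordinates. If $e=-1$, then $\Delta\cdot f=2\,\Delta\cdot C_0-\Delta\cdot T$, and $(1,0)$ are the coordinates of $-K$. Therefore
$$\text{either}\quad|\Delta\cdot f|\le1,\qquad\text{or}\quad \Delta\equiv-K\ \text{ and }\ \Delta\cdot f=2. \tag{4.2.1}$$

For $r=1,2$ we have $B_r\cdot C_0\ge2$ and $B_r\cdot T\ge2$ by construction. Also $2B_r\cdot f\ge L\cdot f-|\Delta\cdot f|\ge-1$, so $B_r\cdot f\ge0$. Thus $B_1$ and $B_2$ are base-point-free by Lemma 3.3, and hypothesis (a) holds by Lemma 3.2.

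Hypothesis (b) says that $H^2(\pm\Delta)=0$. This follows from (4.2.1) and Lemma 3.2, except for $H^2(-\Delta)$ when $\Delta\equiv-K$. That group is dual to $H^0(K+\Delta)$, which vanishes because $K+\Delta$ is numerically trivial but not trivial. $\square$

**(4.3)** *Proof of Theorem 4.1.*

(ii) ⇒ (iii). The bundle $L$ is ample by the criterion recalled in Section 3. The ring $R(L)$ is Koszul by Lemma 4.2 and Proposition 2.1.

(iii) ⇒ (i). This is Observation 1.4.

(i) ⇒ (ii). Embed $X$ by $L$. Then $L\cdot f\ge1$, and $L\cdot Y\ge3$ for every smooth elliptic curve $Y\subset X$. Suppose that $L\cdot Y=3$. Then $h^0(L|_Y)=3$, so $Y$ is a cubic in a plane $\Pi$, and every quadric containing $Y$ contains $\Pi$. Since $X$ is an intersection of quadrics, $\Pi\subset X$. Hence $X=\Pi$, which is impossible because $X$ maps onto an elliptic curve. So $L\cdot Y\ge4$. Taking $Y=C_0$ and $Y=T$ gives (ii). $\square$

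**(4.4)** The plane cubic is also the final obstruction in [GP], where it is reached by restricting exterior powers of the kernel bundle. That restriction step is the only part of their theorem not covered there in characteristic 2; see their paragraph (5.9). The direct argument with quadrics is classical, and [EGHP] extends it to higher syzygies.

We close by recovering the bounds of [GP], Corollaries 4.5 and 4.6. The second includes Mukai's prediction for normal presentation on these surfaces.

**Corollary 4.5.** *Let $A$ be a sum of $q$ ample line bundles on $X$. If $q\ge4$, then $A$ is normally presented. If $q\ge\max\{3,\,4-e\}$, then $K+A$ is normally presented. In both cases the section ring is Koszul.*

*Proof.* The degree of $A$ on each of $f$, $C_0$ and $T$ is at least $q$. Moreover $K\cdot f=-2$, $K\cdot C_0=e$ and $K\cdot T=-T^2$. Condition (ii) of Theorem 4.1 follows. $\square$

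## References

[Bl] S. Blum, *Subalgebras of bigraded Koszul algebras*, J. Algebra **242** (2001); arXiv:math/0011251.

[Bu] D. Butler, *Normal generation of vector bundles over a curve*, J. Differential Geom. **39** (1994), 1–34.

[CHTV] A. Conca, J. Herzog, N. V. Trung & G. Valla, *Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces*, Amer. J. Math. **119** (1997), 859–901.

[CTV] A. Conca, N. V. Trung & G. Valla, *Koszul property for points in projective spaces*, Math. Scand. **89** (2001), 201–216.

[EGHP] D. Eisenbud, M. Green, K. Hulek & S. Popescu, *Restricting linear syzygies: algebra and geometry*, Compos. Math. **141** (2005); arXiv:math/0404516.

[GP] F. J. Gallego & B. P. Purnaprajna, *Normal presentation on elliptic ruled surfaces*, J. Algebra **186** (1996); arXiv:alg-geom/9511013. (Numbering follows the arXiv version.)

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

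[He] M. Hering, *Multigraded regularity and the Koszul property*, J. Algebra **323** (2010); arXiv:0712.2251.

[HSS] M. Hering, H. Schenck & G. G. Smith, *Syzygies, multigraded regularity and toric varieties*, Compos. Math. **142** (2006); arXiv:math/0502240.

[Ho1] Y. Homma, *Projective normality and the defining equations of ample invertible sheaves on elliptic ruled surfaces with $e\ge0$*, Natural Science Report, Ochanomizu Univ. **31** (1980), 61–73.

[Ho2] Y. Homma, *Projective normality and the defining equations of an elliptic ruled surface with negative invariant*, Natural Science Report, Ochanomizu Univ. **33** (1982), 17–26.

[NW] W. Niu & P. Y. Wei, *Generalizing Green's syzygy theorems to symmetric products of curves*, arXiv:2610.16350.

[Pa] E. Park, *On higher syzygies of ruled surfaces*, Trans. Amer. Math. Soc. **358** (2006); arXiv:math/0401100.

[Po] A. Polishchuk, *On the Koszul property of the homogeneous coordinate ring of a curve*, J. Algebra **178** (1995), 122–135; arXiv:alg-geom/9312004.
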